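# Connected Heegaard Floer homology is a smallest image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hendricks, Hom and Lidman constructed a homology cobordism invariant $HF_{\rm conn}$ that is a summand of reduced Heegaard Floer homology. We show that it is the smallest image, in reduced homology, of a local map within the local equivalence class. With this description, well-definedness, invariance and the summand property all follow from one dimension count.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$. The main theorem of [HHL] is the following.

**Theorem** (Hendricks–Hom–Lidman [HHL, Theorem 1.1]). *Let $Y$ be a rational homology three-sphere with a spin structure $\mathfrak s$. There is a spin rational homology cobordism invariant $HF_{\rm conn}(Y,\mathfrak s)$, taking values in isomorphism classes of absolutely graded $\mathbb F[U]$-modules. It is isomorphic to a summand of $HF_{\rm red}(Y,\mathfrak s)$.*

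Read literally, this statement is satisfied by the zero module. A proof at full strength must produce the same invariant as [HHL], and we verify that ours does.

### Previous proofs

I know of two methods. Both construct a distinguished chain complex, prove that it is unique, and take homology at the end.

**Maximal kernels.** The proof in [HHL, §3] adapts an argument of Stoffregen [St, §2.5]. It preorders the local self-maps of the Floer complex by their kernels and proves four facts in turn:

- Maximal maps exist.
- Their images are isomorphic.
- These images split off as chain complexes.
- Locally equivalent complexes have isomorphic images.

These are Lemmas 3.3–3.5 and the first half of Proposition 3.10 there. Four further lemmas handle the involution on the image. The method is reused in [AKS], [Zh] and [DMZ].

**Indecomposable summands.** Lipshitz [Li, §2.2] recently proved an analogue for knot-like complexes over $\mathbb Z_p[h]$, which carry no involution. He decomposes the complex into indecomposables and keeps the summand that survives localization. He proves its uniqueness by constructing an idempotent from a power of a self-map, using finiteness of the residue field. Over $\mathbb F[U]$ his lifting step is unnecessary, but in the present setting the decomposition must also respect the involution up to homotopy. A similar description for knot Floer complexes appears in [Ha, §8.2].

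### What is new

We show that no distinguished complex is needed.

> Among all local maps between members of a local equivalence class, take one whose induced map on reduced homology has least rank. The image of that induced map is the connected homology.

Section 3 takes this as the definition and proves the theorem from one lemma of finite-dimensional linear algebra. The proof uses no preorder, splitting of complexes, indecomposability, idempotent or chain homotopy. It does not use finiteness of $\mathbb F$. Its only Floer-theoretic input is the one on which [HHL] also relies.

Section 4 checks that the invariant is that of [HHL]. Sections 5 and 6 are not needed for the theorem. They recover the chain-level results of [HHL, §3] and give an example and an extension. No result of [HHL] is assumed anywhere.

To my knowledge, the description on homology and the resulting proof are new. The use of elements of least rank is classical in semigroup theory, where it goes back to Suschkewitsch [Su]; see [Cl] for matrix semigroups. A related idea underlies the core of a graph [HN]. The special case of our lemma in which every self-map of some object induces an isomorphism appears in [Lo, Remark 2.4].

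## 2. Definitions and the Floer-theoretic input

Modules are $\mathbb Q$-graded $\mathbb F[U]$-modules, with $\deg U=-2$. Module maps and chain maps are $\mathbb F[U]$-linear and preserve the grading. The symbol $\simeq$ denotes $\mathbb F[U]$-linear chain homotopy, and $\dim$ is dimension over $\mathbb F$.

Following [HMZ], an *$\iota$-complex* consists of:

- a finitely generated free chain complex $C$ over $\mathbb F[U]$, graded by a coset of $\mathbb Z$ in $\mathbb Q$, with $U^{-1}H_*(C)\cong\mathbb F[U,U^{-1}]$ up to a grading shift;
- a chain map $\iota\colon C\to C$ with $\iota^2\simeq 1$.

A *local map* between $\iota$-complexes is a chain map that commutes with $\iota$ up to homotopy and induces an isomorphism on $U^{-1}H_*$. Two $\iota$-complexes are *locally equivalent* if there are local maps in both directions.

Identity maps are local, and composites of local maps are local. So a local equivalence class, with its local maps, is **a category with a morphism from every object to every object**. This is the only property of local maps that Section 3 uses.

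For a finitely generated complex $C$, let $R(C)$ be the $U$-torsion submodule of $H_*(C)$, with gradings raised by one. It is finitely generated and torsion, hence finite-dimensional. A chain map $f\colon C\to D$ induces a map
$$f_*\colon R(C)\to R(D),$$
and this makes $R$ a functor. With the conventions of [HHL], $R(CF^-(Y,\mathfrak s))=HF_{\rm red}(Y,\mathfrak s)$.

**Input** ([HM, §§2, 4]; [HMZ, proof of Theorem 1.8]). *For a spin rational homology sphere $(Y,\mathfrak s)$, the complex $CF^-(Y,\mathfrak s)$ with its conjugation map is an $\iota$-complex. Its local equivalence class does not depend on the Heegaard data. A spin rational homology cobordism induces local maps in both directions between the complexes of its ends.*

## 3. Proof of the theorem

**Lemma 1.** *Let $\mathcal K$ be a nonempty category with a morphism from every object to every object. Let $R$ be a functor from $\mathcal K$ to finite-dimensional modules, and write $f_*=R(f)$. Choose a morphism $f\colon A\to B$ for which $N=\operatorname{im}f_*$ has least dimension among all morphisms of $\mathcal K$. Then $N$ is isomorphic to a direct summand of $\operatorname{im}g_*$ for every morphism $g\colon C\to D$.*

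*Proof.* Choose morphisms $a\colon B\to C$ and $b\colon D\to A$. Restricting $(ga)_*$ and $(fb)_*$ gives module maps
$$N\xrightarrow{\ i\ }\operatorname{im}g_*\xrightarrow{\ p\ }N .$$
The image of $pi$ is $\operatorname{im}(fbgaf)_*$, which has dimension at least $\dim N$ by the choice of $f$. So $pi$ is an automorphism of $N$. Hence $i$ is injective and $\operatorname{im}g_*=i(N)\oplus\ker p$. ∎

*Proof of the theorem.* Apply Lemma 1 to the local equivalence class $\mathcal K$ of $CF^-(Y,\mathfrak s)$ and the functor $R$ of Section 2. Define
$$HF_{\rm conn}(Y,\mathfrak s)=N.$$

- *It is well defined.* If $g$ is another minimizer, then $N$ is isomorphic to a summand of $\operatorname{im}g_*$ and has the same dimension. So $N\cong\operatorname{im}g_*$.
- *It is a spin rational homology cobordism invariant.* It depends only on $\mathcal K$, which is such an invariant by the Input.
- *It is isomorphic to a summand of $HF_{\rm red}(Y,\mathfrak s)$.* Take $g$ to be the identity of $CF^-(Y,\mathfrak s)$.

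All the maps used preserve the absolute grading. ∎

The same argument defines $N$ for every local equivalence class of $\iota$-complexes, whether or not it comes from a manifold.

The minimum can be computed on any single member $C$ of the class. Indeed, let $f\colon A\to B$ be a minimizer, and choose local maps $a\colon B\to C$ and $b\colon C\to A$. Then $(afb)_*$ has rank at most that of $f_*$, so $afb\colon C\to C$ is also a minimizer.

## 4. The invariant is that of Hendricks, Hom and Lidman

We recall their definition. A local map $g\colon C\to C$ is *maximal* if every local map $h\colon C\to C$ with $\ker h\supseteq\ker g$ has $\ker h=\ker g$. Such maps exist because $C$ is Noetherian. The connected homology of $C$ is defined in [HHL] as $R(\operatorname{im}g)$, for $g$ maximal.

**Proposition 2.** *Let $C$ be an $\iota$-complex, and let $N$ be the module attached to its class in Section 3. If $g\colon C\to C$ is maximal and $M=\operatorname{im}g$, then $R(M)\cong N$.*

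*Proof.* Write $g=j\pi$, where $\pi\colon C\to M$ is onto and $j\colon M\to C$ is the inclusion. For any local $h\colon C\to C$, maximality gives $\ker(ghg)=\ker g$, so $\pi hj$ is injective. Since $M$ is finite-dimensional in each degree,
$$\pi hj\colon M\to M\ \text{ is an automorphism.}\tag{1}$$

Now take $h\colon C\to C$ to be a minimizer, so that $\operatorname{im}h_*\cong N$. By (1), $\pi_*$ maps $\operatorname{im}h_*$ onto $R(M)$. On the other hand, $g_*=j_*\pi_*$ factors through $R(M)$, so
$$\dim R(M)\ \ge\ \dim\operatorname{im}g_*\ \ge\ \dim\operatorname{im}h_* .$$
The surjection $\operatorname{im}h_*\to R(M)$ is therefore an isomorphism. ∎

The derivation of (1) is the kernel argument of [St, HHL]. It enters here because their definition is phrased in terms of kernels. By Proposition 2, the computations and applications of $HF_{\rm conn}$ in the literature apply to the module of Section 3.

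## 5. Supplement: the connected complex

On the way to their theorem, Hendricks, Hom and Lidman show that $M$ itself, with a suitable involution, is an invariant. For completeness we give a short proof. Passing to an idempotent power, as in Fitting's lemma and [Li], avoids their explicit homotopy formulas.

**Proposition 3.** *Let $g$ be a maximal local self-map of $(C,\iota)$. Put $M=\operatorname{im}g$ and $\iota_M=g\iota(g|_M)^{-1}$.*

*(a) We have $C=M\oplus\ker g$, and $\iota$ is homotopic to a block-diagonal map with first block $\iota_M$. The pair $(M,\iota_M)$ is an $\iota$-complex locally equivalent to $(C,\iota)$.*

*(b) Suppose $(M',\iota_{M'})$ arises in the same way from an $\iota$-complex locally equivalent to $(C,\iota)$. Then there is a chain isomorphism $M\to M'$ that is local and has a local inverse.*

*Proof.* (a) By (1) with $h=1$, the map $g|_M$ is an automorphism of $M$, so $\iota_M$ is defined. The module $M$ is finitely generated and finite in each degree, so it has finitely many endomorphisms. Hence $(g|_M)^n=1$ for some $n\geq1$. The local map $e=g^n$ is then a projection of $C$ onto $M$ with kernel $\ker g$.

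Since $e\iota\simeq\iota e$, the off-diagonal blocks $e\iota(1-e)$ and $(1-e)\iota e$ are null-homotopic. Thus $\iota\simeq\iota_1\oplus\iota_2$, where $\iota_1=e\iota|_M$ and $\iota_2=(1-e)\iota|_{\ker g}$. Taking diagonal blocks of a homotopy $(\iota_1\oplus\iota_2)^2\simeq1$ gives $\iota_1^2\simeq1$ and $\iota_2^2\simeq 1$.

Also $U^{-1}H_*(\ker g)=0$, because $e$ is invertible on $U^{-1}H_*(C)$ and kills this summand. So $(M,\iota_1)$ is an $\iota$-complex, and the maps $j\colon M\to C$ and $e\colon C\to M$ are local. Finally, as maps $M\to M$,
$$\iota_M=e\,g\iota\,(g|_M)^{-1}\simeq e\,\iota g\,(g|_M)^{-1}=\iota_1 .$$

(b) Let $\varphi\colon M\to M$ be local. By (1) with $h=j\varphi e$, the map $g|_M\circ\varphi$ is an automorphism, and hence so is $\varphi$. (Compare [DMZ, Lemma 2.10].) The same holds for $M'$.

By (a), there are local maps $u\colon M\to M'$ and $v\colon M'\to M$. Both $vu$ and $uv$ are automorphisms, so $u$ is an isomorphism. Composing $u\iota_M\simeq\iota_{M'}u$ with $u^{-1}$ on both sides shows that $u^{-1}$ is local. ∎

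## 6. An example and an extension

**Example.** For $n\ge1$, let $C_n$ have generators $x_1,x_2$ in degree $-2$ and $y$ in degree $-2n-1$, with $\partial x_1=\partial x_2=0$ and $\partial y=U^n(x_1+x_2)$. Let $\iota$ exchange $x_1$ and $x_2$ and fix $y$.

The non-torsion classes in $H_{-2}(C_n)$ are $[x_1]$ and $[x_2]$. A local self-map sends $[x_1]$ to one of them and commutes with their exchange. It therefore fixes $[x_1+x_2]$, which generates $R(C_n)$. So every local self-map is the identity on $R(C_n)$, and
$$N\cong R(C_n)\cong\mathbb F[U]/U^n,$$
with generator in degree $-1$. This agrees with [HHL, §7.1].

**Cobordism maps.** Lemma 1 shows directly that $HF_{\rm conn}$ is isomorphic to a summand of the *image* of the map on $HF_{\rm red}$ induced by any spin rational homology cobordism.

**Without an involution.** Fix a $\mathrm{spin}^c$ rational homology cobordism class of rational homology spheres. A $\mathrm{spin}^c$ rational homology cobordism between two members induces an $\mathbb F[U]$-linear map on $HF_{\rm red}$ of degree $(c_1^2-2\chi-3\sigma)/4=0$, by [OS]. Cobordisms can be reversed, so Lemma 1 applies to the category generated by these maps. The smallest image is then a $\mathrm{spin}^c$ rational homology cobordism invariant, isomorphic to a summand of $HF_{\rm red}$.

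If we use only spin cobordisms, the morphisms are induced by local maps. By Lemma 1, the resulting invariant contains $HF_{\rm conn}$ as a summand. I do not know whether it is ever strictly larger.

## References

[AKS] A. Alfieri, S. Kang, A. Stipsicz, *Connected Floer homology of covering involutions*, arXiv:1905.11613.

[Cl] W. E. Clark, *Remarks on the kernel of a matrix semigroup*, Czechoslovak Math. J. 15 (1965), 305–310.

[DMZ] I. Dai, A. Mallick, I. Zemke, *Gompf's cork and Heegaard Floer homology*, arXiv:2312.08258.

[Ha] J. Hanselman, *A curve-based survey of knot Floer homology and concordance invariants*, arXiv:2609.17739.

[HHL] K. Hendricks, J. Hom, T. Lidman, *Applications of involutive Heegaard Floer homology*, J. Inst. Math. Jussieu 20 (2021). Numbering follows arXiv:1802.02008.

[HM] K. Hendricks, C. Manolescu, *Involutive Heegaard Floer homology*, Duke Math. J. 166 (2017), 1211–1299.

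[HMZ] K. Hendricks, C. Manolescu, I. Zemke, *A connected sum formula for involutive Heegaard Floer homology*, Selecta Math. 24 (2018), 1183–1245.

[HN] P. Hell, J. Nešetřil, *The core of a graph*, Discrete Math. 109 (1992), 117–126.

[Li] R. Lipshitz, *On Khovanov local equivalence groups*, arXiv:2610.37595.

[Lo] A. Lobb, *Khovanov concordance minima and the (4,5) torus knot*, arXiv:2602.12692.

[OS] P. Ozsváth, Z. Szabó, *Holomorphic triangles and invariants for smooth four-manifolds*, Adv. Math. 202 (2006), 326–400.

[St] M. Stoffregen, *Pin(2)-equivariant Seiberg–Witten Floer homology of Seifert fibrations*, Compos. Math. 156 (2020), 199–250.

[Su] A. Suschkewitsch, *Über die endlichen Gruppen ohne das Gesetz der eindeutigen Umkehrbarkeit*, Math. Ann. 99 (1928), 30–50.

[Zh] H. Zhou, *Homology concordance and an infinite rank free subgroup*, arXiv:2009.05145.
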